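\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}

\title{A relaxed Gr\"otzsch theorem for planar graphs without adjacent triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $(k,0,0)$-colorable if its vertex set can be partitioned into two independent sets and a set inducing maximum degree at most $k$. As a relaxation of the Bordeaux Conjecture, Liu, Li and Yu proved that planar graphs with no $5$-cycles and no intersecting triangles are $(2,0,0)$-colorable. We show that a bounded $k$ requires no condition on cycle lengths: every planar graph in which no two triangles share an edge is $(15,0,0)$-colorable. The constant cannot be lowered to $3$. More generally, a graph of Euler genus $g$ in which each vertex lies in at most $t$ copies of $K_4-e$ is $(k,0,0)$-colorable for some $k=O(1+g+t)$, and this order of magnitude is best possible.
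\end{abstract}

\maketitle

\section{Introduction}

By Gr\"otzsch's theorem \cite{G59}, a planar graph with no triangle is $3$-colorable. Which arrangements of triangles can be allowed is an old problem. Havel \cite{H69} asked whether it suffices that the triangles be far apart, and Dvo\v{r}\'ak, Kr\'al' and Thomas \cite{DKT21} proved that it does. Steinberg (see \cite{S93}) conjectured that it suffices to exclude $4$-cycles and $5$-cycles. Call two triangles \emph{intersecting} if they share a vertex and \emph{adjacent} if they share an edge. The following is known as the Bordeaux Conjecture.

\begin{con}[Borodin and Raspaud \cite{BR03}]\label{con}
A planar graph with no $5$-cycle and no two intersecting triangles is $3$-colorable.
\end{con}

Borodin and Glebov \cite{BG11} proved it when the triangles are at distance at least $2$ from each other. Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS17} disproved Steinberg's conjecture, and with it the strong form of Conjecture~\ref{con}, in which only $5$-cycles and adjacent triangles are excluded.

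It is therefore natural to ask how close such graphs are to being $3$-colorable. A \emph{$(c_1,c_2,c_3)$-coloring} assigns colors $1,2,3$ to the vertices so that a vertex of color $i$ has at most $c_i$ neighbors of color $i$. Liu, Li and Yu \cite{LLY15,LLY14} proved that the graphs in Conjecture~\ref{con} are $(2,0,0)$-colorable and $(1,1,0)$-colorable. Planar graphs without $5$-cycles and adjacent triangles are $(1,1,1)$-colorable by Xu \cite{X08}, and $(1,1,0)$-colorable by Huang, Li and Yu \cite{HLY15}. Chen, Wang, Liu and Xu \cite{CWLX16} showed that planar graphs without $4$-cycles and $5$-cycles are $(2,0,0)$-colorable.

The results closest to ours concern larger classes. Choi, Liu and Oum \cite{CLO18} proved that planar graphs without $4$-cycles are $(117,0,0)$-colorable. They also showed that excluding a set of cycles gives $(k,0,0)$-colorability of planar graphs for some $k$ only if the set contains $C_3$ or $C_4$. Choi and Esperet \cite{CE19} proved that triangle-free graphs of Euler genus $g$ are $(\lceil (10g+32)/3\rceil,0,0)$-colorable.

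Each of these relaxations excludes a cycle length. We show that, for a bounded $k$, the only thing that needs to be excluded is a pair of adjacent triangles.

\begin{thm}\label{planar}
Every planar graph without adjacent triangles is $(15,0,0)$-colorable.
\end{thm}

Two adjacent triangles form a \emph{diamond}, that is, a copy of $K_4-e$. A diamond contains both $C_3$ and $C_4$, so Theorem~\ref{planar} covers both cases of the characterization in \cite{CLO18}, and it lowers $117$ to $15$. Its hypothesis is the weakest of its kind.

\begin{cor}\label{dichotomy}
Let $F$ be a $2$-connected graph. There is a $k$ such that all planar graphs with no subgraph isomorphic to $F$ are $(k,0,0)$-colorable if and only if $F$ is a triangle, a $4$-cycle or a diamond.
\end{cor}

Theorem~\ref{planar} is the case $g=t=0$ of the next theorem, which is what we actually prove.

\begin{thm}\label{main}
Let $g,t\ge 0$ be integers and let $k=\max\{15,\,6g+6\}+54t$. Suppose that $G$ embeds in a surface of Euler genus $g$, and that each vertex of degree greater than $k$ lies in at most $t$ diamonds. Then $G$ is $(k,0,0)$-colorable.
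\end{thm}

Linear growth in $g$ is necessary even for triangle-free graphs \cite{CE19}, and linear growth in $t$ is necessary even for planar graphs (Section~\ref{lower}). We also show that the constant $2$ of \cite{LLY15} does not survive in this generality, and that bounded degree cannot be strengthened to bounded components.

\begin{thm}\label{sharp}
{\rm (a)} Some planar graph without adjacent triangles is not $(3,0,0)$-colorable.

{\rm (b)} For every $N$ there is a planar graph without intersecting triangles such that, whenever its vertices are colored $1,2,3$ with colors $2$ and $3$ independent, color $1$ induces a component with more than $N$ vertices.
\end{thm}

So the best constant in Theorem~\ref{planar} lies between $4$ and $15$, and we do not determine it. We do not settle Conjecture~\ref{con} either, and for the graphs in that conjecture the constant of \cite{LLY15} is better than ours.

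To prove Theorem~\ref{main} we take a minimal counterexample and cut the surface into strips, each running between two distinguished vertices, and triangular junctions where the strips meet. We show that a vertex needs at most three neighbors of its own color per junction, however large its degree is. A count of the junctions then gives a contradiction. The decomposition is adapted from the regions of Alber, Fellows and Niedermeier \cite{AFN04} and the Voronoi diagrams of Marx and Pilipczuk \cite{MP22}. The proof does not use Gr\"otzsch's theorem.

Section~\ref{prelim} describes the decomposition. Section~\ref{reduce} contains the reductions, and Section~\ref{discharging} completes the proof of Theorem~\ref{main}. Corollary~\ref{dichotomy} and Theorem~\ref{sharp} are proved in Section~\ref{lower}.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple unless stated otherwise. From now on a \emph{coloring} is a map to $\{1,2,3\}$ in which colors $2$ and $3$ form independent sets. A vertex or subgraph is \emph{adjacent} to a subgraph if some edge joins them.

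Let $G$ be a graph without isolated vertices, embedded in a surface $\Sigma$ of Euler genus $g$. Let $R$ be a set of at least three vertices, called \emph{roots}. The other vertices are \emph{ordinary}. Suppose that for each ordinary vertex we have chosen an edge joining it to a root, called its \emph{spoke}.

The spokes form disjoint stars, so we can choose pairwise disjoint closed discs $\Delta_u$ for $u\in R$ as follows. The disc $\Delta_u$ contains $u$ in its interior and contains the spokes at $u$, whose ordinary ends lie on its boundary $C_u$. Every other edge at $u$ leaves $\Delta_u$ through one point of $C_u$, and $\Delta_u$ contains nothing else of $G$. We make these exit points into new vertices, and put one more new vertex between any two consecutive vertices of $C_u$. All new vertices are called \emph{blanks}.

Let $\Sigma'$ be obtained from $\Sigma$ by removing the interiors of the discs. Each edge of $G$ that is not a spoke meets $\Sigma'$ in an arc, its \emph{trace}. The cycles $C_u$ and the traces form a simple graph in $\Sigma'$. Add edges but no vertices to obtain a triangulation $T$ of $\Sigma'$, in which loops and parallel edges are allowed. We call the faces of $T$ \emph{cells}, and the edges of $T$ not on the cycles $C_u$ \emph{inner edges}.

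Let $T^*$ be the multigraph with a node for each cell and an edge for each inner edge. It is connected and has maximum degree at most $3$. If $T$ has $n$ vertices, $m$ inner edges and $f$ cells, then it has $n+m$ edges, and Euler's formula gives $m-f=|R|+g-2>0$. Delete nodes of degree $1$ from $T^*$ for as long as possible. This does not change the difference between the numbers of edges and nodes. So what remains is a subdivision of a cubic multigraph with $2(|R|+g-2)$ nodes. The corresponding cells are the \emph{junctions}. For a root $u$, let $\delta(u)$ be the number of corners of junctions that lie on $C_u$, counted with multiplicity. Then
\begin{equation}\label{euler}
\sum_{u\in R}\delta(u)=6(|R|+g-2).
\end{equation}

For each edge of the cubic multigraph, take the cells that subdivide it, together with the deleted trees attached to them. Glue these cells along the inner edges between them. They span a tree in $T^*$, so the result is a triangulated polygon, which we call a \emph{strip}. Two of its sides, the \emph{gates}, are sides of junctions, and all its other sides lie on the cycles $C_u$. Removing the gates from its boundary leaves two paths, the \emph{banks}. A bank may be a single vertex, and each bank runs along one cycle $C_u$. If the edge of the cubic multigraph is not subdivided, the strip is just the corresponding inner edge. This edge is then both gates, and its two ends are the banks.

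\begin{lem}\label{strips}
{\rm (a)} Every inner edge is a gate or a diagonal of a strip.

{\rm (b)} A vertex of $T$ is either a corner of a junction or an internal vertex of exactly one bank. In the latter case all edges of $T$ at this vertex lie in the strip of that bank.

{\rm (c)} Exactly $\delta(u)$ banks lie on $C_u$.
\end{lem}

\begin{proof}
Part (a) follows from the construction. The cells around a vertex $x$ form a fan between two edges of some $C_u$. If none of them is a junction, they all belong to one strip, in which both sides at $x$ lie on $C_u$. Conversely, if $x$ is internal to a bank, then the whole fan lies in the strip. This gives (b). For (c), each corner of a junction lies on two gates, so it accounts for two ends of banks, and each bank has two ends.
\end{proof}

For a strip $S$, let $I=I(S)$ be the set of ordinary vertices that are internal to its banks. If the banks lie on $C_v$ and $C_c$, where possibly $v=c$, then every vertex of $I$ is adjacent to $v$ or $c$. By Lemma~\ref{strips}(b), each neighbor of such a vertex is in $I$, is an end of a bank of $S$, or is $v$ or $c$. In particular, the sets $I(S)$ of different strips are disjoint and no edge joins two of them.

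Suppose now that $v\ne c$. Let the bank on $C_v$ run from $p$ to $p'$ and the bank on $C_c$ from $q$ to $q'$, where $pq$ and $p'q'$ are the gates. Discard those of $p,p',q,q'$ that are blanks. Discard $p'$ also if the first bank is a single vertex, and $q'$ if the second is. Discarded vertices are to be omitted from all statements below.

Let $D=D(S)$ be the graph on $I\cup\{v,p,q,c,q',p'\}$ with the following edges:
\begin{itemize}
\item all edges of $G$ with an end in $I$;
\item the spokes $vp$, $vp'$, $cq$ and $cq'$;
\item those of the edges $vq$, $vq'$ and $vc$ of $G$ whose traces lie in $S$.
\end{itemize}
If a bank is a whole cycle, its two ends are the same vertex of $G$. We then regard them as two vertices of $D$, and attach each edge to the end that it meets in the polygon. These two vertices are nonadjacent in $D$, and their only common neighbor is the root of that cycle. Hence every diamond of $D$ is a diamond of $G$.

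Place $v$ and $c$ outside the polygon, beside their banks, and draw their edges through the banks. This gives a drawing with the following property.
\begin{equation}\label{disc}
\text{$D$ is drawn in a disc with $v,p,q,c,q',p'$ on the boundary in this cyclic order.}
\end{equation}

\section{Reducible configurations}\label{reduce}

Let $G$ be a counterexample to Theorem~\ref{main} with as few vertices as possible. Its induced subgraphs satisfy the hypothesis, so every proper induced subgraph is $(k,0,0)$-colorable. A vertex is \emph{big} if its degree in $G$ exceeds $k$, and \emph{small} otherwise. A coloring of $G$ is a $(k,0,0)$-coloring as soon as each big vertex of color $1$ has at most $k$ neighbors of color $1$. We begin with two standard facts (compare \cite{CE19}).

\begin{prop}\label{basic}
{\rm (a)} Every small vertex has a big neighbor.

{\rm (b)} There are at least three big vertices.
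\end{prop}

\begin{proof}
If a small vertex $x$ has no big neighbor, take a $(k,0,0)$-coloring of $G-x$ and give $x$ color $1$. If there are at most two big vertices, give them different colors from $\{2,3\}$ and give all other vertices color $1$.
\end{proof}

Let $B$ be the set of big vertices. Let $R$ consist of $B$ and all vertices that lie in a diamond containing a big vertex. Then
\begin{equation}\label{roots}
|R|\le(1+3t)|B|,
\end{equation}
and
\begin{equation}\label{nodiamond}
\text{no diamond contains both a big vertex and an ordinary vertex.}
\end{equation}
By Proposition~\ref{basic}, we can choose for each ordinary vertex a spoke that joins it to a \emph{big} vertex, and apply Section~\ref{prelim}. Note that the cycle of a small root carries only blanks.

We use \eqref{nodiamond} mostly in the following form. Let $u$ be big and let $K$ be a connected subgraph whose vertices are ordinary neighbors of $u$. Then $K$ has at most two vertices, and a vertex outside $K$ other than $u$ has at most one neighbor in $K$. The same holds within each graph $D(S)$.

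Fix a big vertex $v$. A \emph{strip at $v$} is a strip with a bank on $C_v$. There are at most $\delta(v)$ of them. Let $J$ be the set of ordinary vertices on $C_v$ that are corners of junctions, so $|J|\le\delta(v)$.

Let $S$ be a strip at $v$ whose other bank lies on $C_c$. We call $S$ \emph{plain} if $c=v$ or $c$ is small, and \emph{full} otherwise. If $S$ is plain, put $X=I$. Then $X\subseteq N(v)$, and all neighbors of $X$ lie in $X\cup J\cup\{v,c\}$.

If $S$ is full, put $X=I\setminus N(c)$. Again $X\subseteq N(v)$. The components of $D[N_D(c)\setminus\{v\}]$ are the \emph{pieces} of $S$. They partition $(I\setminus X)\cup\{q,q'\}$, and each has at most two vertices. A piece is
\begin{itemize}
\item \emph{left} if it contains $q$ or is adjacent in $D$ to $p$;
\item \emph{right} if it contains $q'$ or is adjacent in $D$ to $p'$;
\item \emph{middle} if it is neither left nor right;
\item \emph{exposed} if it has a neighbor in $X\cup\{v\}$ in $D$.
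\end{itemize}

The next lemma collects what we need from planarity.

\begin{lem}\label{planarity}
Let $S$ be a full strip at $v$. The following hold in $D$.

{\rm (a)} Let $M_1,M_2$ be disjoint connected subgraphs of $D[N_D(c)\setminus\{v\}]$, each of which contains $q$ or is adjacent to $p$. Then one of them has no neighbor in $X\cup\{v\}$. The same holds for $q'$ and $p'$. In particular, at most one left piece and at most one right piece are exposed.

{\rm (b)} Let $X'\subseteq X$. Let $\Gamma$ be the bipartite graph whose nodes are the components of $D[X']$ and the pieces, two nodes being joined if they are adjacent in $D$. Then $\Gamma$ is a forest.

{\rm (c)} If $vc\in E(D)$, then no component of $D-\{v,c\}$ contains both a left piece and a right piece.

{\rm (d)} Let $c\in Z\subseteq\{q,c,q'\}$. Let $K_1,\dots,K_s$ be disjoint connected subgraphs of $D[I]$, where $K_i$ is adjacent to $v$ and to exactly $a_i\ge1$ vertices of $Z$. Then $\sum_i(a_i-1)\le|Z|-1$.
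\end{lem}

\begin{proof}
We use \eqref{disc} throughout.

(a) Suppose that both have such a neighbor. One of them does not contain $q$, so $p$ has not been discarded. Add the edge $pq$ along the boundary, and add a vertex $\omega$ outside the disc adjacent to $v$, $p$ and $c$. The set $X\cup\{v\}$ induces a connected subgraph. So $M_1,M_2,\{\omega\}$ and $\{p\},\{c\},X\cup\{v\}$ are the two sides of a $K_{3,3}$ minor in a plane graph, a contradiction.

(b) Suppose that $K_1M_1K_2M_2\dots K_jM_j$ is a cycle of $\Gamma$, where $j\ge2$ and the $M_i$ are pieces. Add the edge $vc$ outside the disc if it is absent, and let $K=K_2\cup M_2\cup\dots\cup M_{j-1}\cup K_j$. Then $K_1,K,\{c\}$ and $M_1,M_j,\{v\}$ form a $K_{3,3}$ minor, a contradiction.

(c) The edge $vc$ separates $p,q$ from $p',q'$ in the disc.

(d) Contract each $K_i$, and add a vertex outside the disc adjacent to all of $Z\cup\{v\}$. We obtain a planar bipartite graph with $s+|Z|+2$ vertices and $\sum_i(a_i+1)+|Z|+1$ edges. It has at most $2(s+|Z|+2)-4$ edges, which is the stated inequality.
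\end{proof}

We now show that a big vertex on few junctions is reducible.

\begin{lem}\label{key}
Every big vertex $v$ satisfies $3\delta(v)>k$.
\end{lem}

\begin{proof}
Suppose that $3\delta\le k$, where $\delta=\delta(v)$. Obtain $G'$ from $G$ by deleting the set $X$ of every strip at $v$, and the middle pieces of every full strip at $v$.

Consider an edge $vy$ with $y\notin J$. If it is a spoke, then $y\in I(S)$ for a strip $S$ at $v$. Otherwise its trace lies in a strip $S$ at $v$, by Lemma~\ref{strips}(a). In either case we say that $y$ \emph{belongs to} $S$. Let $A(S)$ be the set of neighbors of $v$ that belong to $S$ and remain in $G'$. We claim that
\begin{equation}\label{two}
|A(S)|\le 2 .
\end{equation}
If $S$ is plain, then $A(S)\subseteq\{c\}$. If $S$ is full, then a vertex of $A(S)$ is $c$ or lies in an exposed left or right piece. By Lemma~\ref{planarity}(a) there are at most two such pieces, and each contains at most one neighbor of $v$. If $c\in A(S)$, then $v$ and $c$ have at most one common neighbor in $D$, by \eqref{nodiamond}. This proves \eqref{two}.

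Thus $v$ has degree at most $|J|+2\delta\le k$ in $G'$. As $v$ is big, $G'\ne G$. Choose a $(k,0,0)$-coloring $\varphi$ of $G'$ with as few vertices of color $1$ as possible.

We obtain a coloring of $G$ from $\varphi$ by coloring or recoloring only vertices of the sets $I(S)$, where $S$ is a strip at $v$. These vertices are small, and no edge joins two of these sets, so the strips can be treated independently. No big vertex of color $1$ other than $v$ will gain a neighbor of color $1$. If $\varphi(v)=1$, then $v$ will have at most $3\delta$ neighbors of color $1$. The result is a $(k,0,0)$-coloring of $G$, which is a contradiction.

\medskip
\noindent\textbf{Case 1:} $\varphi(v)\ne1$.

In each strip give $X$ color $1$. The only big neighbor of a vertex of $X$ is $v$. In a full strip with $\varphi(c)\ne1$, give the middle pieces color $1$ as well. In a full strip with $\varphi(c)=1$, the only possible neighbor of a middle piece that is colored $2$ or $3$ is $v$. At most one edge joins the piece to $v$, so the piece can be colored with $2$ and $3$.

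\medskip
\noindent\textbf{Case 2:} $\varphi(v)=1$.

Call a neighbor of $v$ a \emph{mate} if it is adjacent to a vertex of $J$ whose color is not $1$. By \eqref{nodiamond}, each vertex of $J$ has at most one common neighbor with $v$. So the mates and the vertices of $J$ of color $1$ number at most $\delta$ in total. Define the \emph{cost} of a strip as the number of neighbors of $v$ that belong to it, are not mates, and have color $1$ at the end. It suffices to color each strip $S$ at $v$ with cost at most $2$.

\smallskip
\emph{Case 2.1: $S$ is plain.} Give the mates in $X$ color $1$. Each component of the rest of $X$ has at most two vertices. It is joined to vertices of color $2$ or $3$ by at most one edge, which goes to $c$. So it can be colored with $2$ and $3$, and the cost is at most $1$.

\smallskip
\emph{Case 2.2: $S$ is full and $\varphi(c)\ne1$.} Uncolor all of $I$. Give color $1$ to the vertices of $I\setminus N(v)$ and to the mates in $I$. Let $Z$ be the set of those vertices among $q,c,q'$ whose color is not $1$.

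Let $K$ be a component of the uncolored part of $I$. Its vertices are neighbors of $v$, so $K$ has at most two vertices. All its neighbors of color $2$ or $3$ lie in $Z$. If there are $a$ of them, then exactly $a$ edges join $K$ to $Z$. If $a\le1$, color $K$ with $2$ and $3$. If $a=2$, give color $1$ to a vertex of $K$ with a neighbor in $Z$. The other vertex of $K$, if any, has at most one neighbor in $Z$, and gets color $2$ or $3$. If $a=3$, give all of $K$ color $1$.

For $a\ge1$ we have used color $1$ at most $a-1$ times on $K$. By Lemma~\ref{planarity}(d), we have used it at most $|Z|-1$ times on all these components. At most $3-|Z|$ of the vertices $q,q'$ have color $1$. So the cost is at most $2$.

\smallskip
\emph{Case 2.3: $S$ is full and $\varphi(c)=1$.} Give the mates in $X$ color $1$, and let $X'$ be the rest of $X$. Let $\Gamma$ be the forest of Lemma~\ref{planarity}(b). Its uncolored nodes are the components of $D[X']$ and the middle pieces. Any neighbor of an uncolored node that is not in a node of $\Gamma$ has color $1$.

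Suppose that an uncolored node is joined in $\Gamma$ to at most one colored node. By \eqref{nodiamond}, the edges between two nodes form a matching. If there are two such edges, then their ends in the colored node are adjacent, so they are not both colored $2$ or both colored $3$. Hence the uncolored node can be colored with $2$ and $3$. Working outwards from a single node in each tree, we obtain:
\begin{equation}\label{forest}
\begin{gathered}
\text{if each tree of $\Gamma$ has at most one colored node,}\\
\text{then all uncolored nodes can be colored with $2$ and $3$.}
\end{gathered}
\end{equation}
If \eqref{forest} applies, the cost is at most $|A(S)|\le2$.

A colored node that is not isolated in $\Gamma$ is an exposed left or right piece. So we may assume that the exposed left piece $L$ and the exposed right piece $L'$ exist, are distinct, and lie in the same tree. By Lemma~\ref{planarity}(a), $L$ is not right and $L'$ is not left. By Lemma~\ref{planarity}(c), $c\notin A(S)$.

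Suppose first that $vq\in E(D)$ and $\varphi(q)=1$. Then $q\in L$. If $L$ has a second vertex $y$ with a neighbor in $X$, then $y$ is not adjacent to $p$, by Lemma~\ref{planarity}(a) applied to $\{q\}$ and $\{y\}$. Nor is it adjacent to $p'$. In this case uncolor $y$ and replace the node $L$ by $\{y\}$. If there is no such $y$, then $L$ puts no restriction on the colors of $X'$, and we delete it from $\Gamma$. In both cases the argument for \eqref{forest} applies to the resulting forest, and the cost is at most $2$. The same holds if $vq'\in E(D)$ and $\varphi(q')=1$.

Suppose that neither of these occurs. We claim that every vertex $y\in A(S)$ of color $1$ is a mate. By symmetry let $y\in L$, so that $y\ne q$. If $q\notin L$, then the neighbors of $L$ in $G'$ are among $v$, $c$ and $p$, and only one edge joins $L$ to $p$. We could then recolor $L$ with $2$ and $3$, contrary to the choice of $\varphi$. So $L$ consists of $q$ and $y$, and the neighbors of $y$ in $G'$ are among $v,c,q,p$. By the choice of $\varphi$, the vertex $y$ has neighbors of both colors $2$ and $3$ in $G'$. Hence $y$ is adjacent to $p$ and $\varphi(p)\ne1$, which proves the claim.

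So no cost has been incurred yet. The path from $L$ to $L'$ in $\Gamma$ contains a component $K$ of $D[X']$. Give the one or two vertices of $K$ color $1$, and delete $K$ from $\Gamma$. These vertices are not adjacent to $c$. Now $L$ and $L'$ lie in different trees, and \eqref{forest} completes the coloring at cost at most $2$.
\end{proof}

\section{Discharging Procedure}\label{discharging}

We now finish the proof of Theorem~\ref{main}. Give each junction charge $3$, and use a single rule.
\begin{enumerate}[(R1)]
\item For each of its corners, a junction sends $1$ to the root whose cycle contains that corner.
\end{enumerate}
A root $u$ ends with charge $\delta(u)\ge0$. By \eqref{euler} and \eqref{roots}, the total charge is
$$6(|R|+g-2)\le(6+18t)|B|+6g-12 .$$
Since $3$ divides $k$, Lemma~\ref{key} shows that each big vertex ends with charge at least
$$\frac k3+1=6+18t+\max\{0,\,2g-3\}.$$
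Therefore $|B|\max\{0,2g-3\}\le 6g-12$. But $|B|\ge3$ by Proposition~\ref{basic}, so the left side is at least $6g-9$. This contradiction proves Theorem~\ref{main}, and hence Theorem~\ref{planar}.\qed

\section{Lower bounds}\label{lower}

We start with a known type of construction; see \cite{CE19,CLO18}.

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
If $F$ is a triangle, a $4$-cycle or a diamond, then a graph without $F$ has no adjacent triangles, and Theorem~\ref{planar} applies.

For the converse, fix $k$ and an odd $\ell\ge3$. Take a triangle, and make each of its vertices the hub of $k+1$ wheels with $\ell$ rim vertices, the rims being pairwise disjoint and new. This graph is planar. In any coloring some vertex of the triangle has color $1$, and so does some vertex on each of its $k+1$ rims. So the graph is not $(k,0,0)$-colorable.

For $\ell=3$, its $2$-connected subgraphs are triangles, $4$-cycles, diamonds and copies of $K_4$. For $\ell=5$, it contains no $K_4$. So every other $2$-connected graph $F$ is avoided by one of these two graphs.
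\end{proof}

For $\ell=3$, each vertex of this graph lies in at most $6(k+1)$ diamonds. Hence the bound in Theorem~\ref{main} must grow linearly with $t$.

Both parts of Theorem~\ref{sharp} use the following frame, with the usual device of parallel copies. Let $Q$ be a plane graph with two \emph{terminals} $a$ and $c$ that lie on a common face and are at distance at least $3$. Take disjoint triangles $a_1a_2a_3$ and $c_{i1}c_{i2}c_{i3}$ for $i=1,2,3$. For all $i$ and $j$, add $m$ copies of $Q$ with terminals $a_i$ and $c_{ij}$. Call the resulting graph $H(Q,m)$. It is planar, and each of its triangles is one of the four initial triangles or lies in one copy of $Q$. In every coloring of $H(Q,m)$ there are $i$ and $j$ such that $a_i$ and $c_{ij}$ both have color $1$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) To build $Q$, start with the $15$-cycle
$$C=w_1\,w_2\,w_3\,w_4\,x_2\,u_2\,u_3\,x_2'\,w_4'\,w_3'\,w_2'\,w_1'\,x_1'\,u_1\,x_1 .$$
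Outside $C$, join $a$ to $w_2',w_1',u_1,w_1,w_2$, and join $c$ to $w_3,w_4,u_2,u_3,w_4',w_3'$. Inside $C$, add
\begin{itemize}
\item a vertex $z$ joined to $x_1,w_1,w_4,x_2$, a vertex $z'$ joined to $x_1',w_1',w_4',x_2'$, and the edge $zz'$;
\item a vertex $s$ joined to $z,w_2,w_3$, and a vertex $s'$ joined to $z',w_2',w_3'$;
\item for $i=1,2$, two vertices $y_i,y_i'$ forming a triangle with $u_i$, and the edges $y_iz$ and $y_i'z'$.
\end{itemize}
This is a plane graph in which $aw_2w_3cw_3'w_2'$ bounds a face, and $a$ and $c$ are at distance $3$. Its triangles are
$$aw_1w_2,\quad cw_3w_4,\quad sw_2w_3,\quad zw_1x_1,\quad zw_4x_2,$$
their five primed counterparts, and $cu_2u_3$, $u_1y_1y_1'$, $u_2y_2y_2'$. No two of them share an edge, so $H(Q,7)$ has no adjacent triangles.

Suppose that $H(Q,7)$ has a $(3,0,0)$-coloring. Choose seven parallel copies of $Q$ whose terminals both have color $1$. In one of these copies, no neighbor of $a$ or $c$ has color $1$. There the paths $w_1w_2w_3w_4$ and $w_1'w_2'w_3'w_4'$ are colored alternately with $2$ and $3$, so $z,s,z',s'$ all have color $1$. Each of the triangles $u_1y_1y_1'$ and $u_2y_2y_2'$ and the odd cycle $C$ contains a vertex of color $1$. So each of the disjoint sets
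$$\{y_1,y_1'\},\qquad\{y_2,y_2'\},\qquad\{x_1,x_1',x_2,x_2'\}$$
contains a vertex of color $1$, and this vertex is adjacent to $z$ or $z'$. Counting also the edges $zs$, $z's'$ and $zz'$, the numbers of neighbors of color $1$ of $z$ and $z'$ sum to at least $3+4=7$. One of them has at least four such neighbors, a contradiction.

(b) Start with Havel's quasi-edge. It consists of terminals $a,c$, triangles $efz$ and $e'f'z'$, and the edges $ae,ae',cf,cf',zz'$. Draw it so that $aefcf'e'$ and $aezz'e'$ bound faces, and call the edge $zz'$ \emph{active}.

Now perform $N$ rounds. At the start of each round, every active edge $xx'$ has its own face, which is incident with $xx'$ and with $a$. In that face add a new triangle $uyy'$ and the edges $ua$, $yx$ and $y'x'$. The edges $xy$ and $x'y'$ become active in place of $xx'$, and each again has its own face incident with $a$. Let $Q$ be the final graph. Its triangles are pairwise disjoint and avoid the terminals, so $H(Q,2N)$ has no intersecting triangles.

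Suppose that $H(Q,2N)$ has a coloring in which all components of color $1$ have at most $N$ vertices. Choose $2N$ parallel copies of $Q$ whose terminals both have color $1$. In one of them, no neighbor of $a$ or $c$ has color $1$. There $z$ and $z'$ have color $1$. If both ends of an active edge $xx'$ have color $1$, then so does $y$ or $y'$, because $u$ does not. So in each round the component of $z$ gains a new vertex, and again contains both ends of an active edge. It ends with at least $N+2$ vertices, a contradiction.
\end{proof}

\end{document}
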